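\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5truecm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}(\mathbb{R})}
\newcommand{\mea}{\mathbf{M}(\mathbb{R})}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
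\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hemigroups without continuity]{Convolution hemigroups without continuity\\ and the Loewner integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L53, 46L54, 60G51, 60F17, 30C99}
\keywords{Loewner equation, convolution hemigroup, fixed discontinuity, monotone convolution, Bercovici--Pata bijection, triangular array}

\begin{abstract}
Hasebe, Hotta and Murayama attached a generator to each weakly continuous monotone convolution hemigroup on the real line, and showed that the continuous hemigroups of the classical, free, boolean, monotone and anti-monotone convolutions form homeomorphic spaces. We extend both results to hemigroups whose marginal laws merely have one-sided limits. The extended homeomorphism is the only continuous map that leaves finite arrays of measures unchanged. As a consequence, a functional Bercovici--Pata theorem holds among all five convolutions for arbitrary triangular arrays, which need be neither identically distributed nor infinitesimal. We then give a L\'evy--Khintchine representation and a convergence criterion for monotone hemigroups under no assumption on the time dependence, not even measurability. In this generality, we prove that the correspondence with classical hemigroups has no extension that is local in time.
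\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the laws of the increments of processes with independent increments, in classical and in non-commutative probability, when fixed times of discontinuity are allowed. Our aim is to extend to such processes the \emph{Loewner integral equation} and the \emph{dynamical Bercovici--Pata bijection} of Hasebe, Hotta and Murayama \cite{HHM}. Random walks then belong to the domain of the bijection, and its continuity becomes a limit theorem.

Section~\ref{ss:back} reviews earlier work. Definitions, the question we address and the method are given in Sections~\ref{ss:def}--\ref{ss:idea}, and the results in Section~\ref{ss:results}.

\subsection{Background}\label{ss:back}

Bercovici and Pata \cite{BP99} proved that convolution powers converge in classical probability exactly when they converge in free or in boolean probability. Anshelevich and Williams \cite{AW14} added monotone convolution to this list; see also \cite[Section~3]{SH26}. For the three commutative convolutions, the equivalence extends to infinitesimal triangular arrays with non-identical entries, by Chistyakov and G\"otze \cite{CG08} and Wang \cite{Wan08}. For monotone convolution it does not \cite[Proposition~6.37]{FHS20}. In fact, Soong and Hasebe \cite{SH26} recently showed that every probability measure is a limit of monotone convolutions of an infinitesimal array.

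Hasebe and Hotta \cite{HH22} proposed to recover a correspondence by considering all times at once, and did so on the unit circle. On the real line this was achieved in \cite{HHM}, building on the relation between monotone increment processes and Loewner chains in \cite{FHS20,Jek20}. The two main theorems there \cite[Theorems~1.12 and 1.14]{HHM} describe weakly continuous monotone hemigroups by an integral equation, and show that they depend homeomorphically on the data of that equation. These are the closest results to ours. Their proofs reduce a continuous chain of univalent maps to an absolutely continuous one by a shift and a change of time.

Classical probability goes further. A process with independent increments is a deterministic function plus a process with one-sided limits, which may have countably many fixed discontinuities \cite[Chapter~VIII]{Doo53}, and functional limit theorems are available for such processes \cite[Chapter~VII]{JS03}. We know of no monotone counterpart of either statement.

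\subsection{Convolutions, hemigroups and arrays}\label{ss:def}

Let $\prob$ and $\mea$ be the sets of probability measures and of finite measures on $\R$, with the weak topology. For $\mu\in\prob$ and $z$ in the upper half-plane $\C^+$, put $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ and $F_\mu=1/G_\mu$. Then
\begin{equation}\label{eq:K}
K_\mu(z):=z-F_\mu(z)=\gamma(\mu)-\int_\R k(x,z)\,\eta[\mu](dx),\qquad k(x,z):=\frac{1+xz}{x-z},
\end{equation}
and $\mu\mapsto(\gamma(\mu),\eta[\mu])$ is a homeomorphism of $\prob$ onto $\R\times\mea$; see \cite[Lemma~2.6]{FHS20}. The boolean, monotone and anti-monotone convolutions are given by
\[
K_{\mu\uplus\nu}=K_\mu+K_\nu,\qquad F_{\mu\rhd\nu}=F_\mu\circ F_\nu,\qquad \mu\lhd\nu=\nu\rhd\mu .
\]
The free convolution $\boxplus$ adds the Voiculescu transforms $\phi_\mu(z)=F_\mu^{-1}(z)-z$ \cite{BV93}, and $*$ is the classical convolution. The symbols $\star$ and $\diamond$ always stand for any of these five operations. Each is associative and jointly continuous, has unit $\delta_0$, and commutes with dilations.

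We fix $I=[0,T]$ with $0<T<\infty$. A map from $I$ to a metric space is \emph{regulated} if it has one-sided limits at every point.

\begin{definition}
A \emph{$\star$-hemigroup} is a family $\mu=(\mu_{s,t})_{0\le s\le t\le T}$ in $\prob$ such that $\mu_{s,s}=\delta_0$ and $\mu_{s,t}\star\mu_{t,u}=\mu_{s,u}$. No regularity is assumed. We call $\mu$ \emph{tight} if the set of all $\mu_{s,t}$ is tight, and \emph{regulated} if $t\mapsto\mu_{0,t}$ is regulated. The set of regulated $\star$-hemigroups is denoted by $\Reg_\star$.
\end{definition}

We use the distances
\[
d(\alpha,\beta)=\sup_{y\ge1}\frac{|F_\alpha(iy)-F_\beta(iy)|}{y},\qquad
\dd(\mu,\nu)=\sup_{s\le t}d(\mu_{s,t},\nu_{s,t})
\]
for measures and for hemigroups. The metric $d$ induces the weak topology, and on $\Reg_\star$ the metric $\dd$ induces the uniform weak convergence used in \cite{HHM}; see Section~\ref{ss:metric}.

A \emph{cut} is a splitting of $I$ into a nonempty lower and a nonempty upper interval. We write $r-$ for the cut with lower part $[0,r)$ and $r+$ for the cut with lower part $[0,r]$. The interval $[s,t]$ \emph{straddles} a cut if $s$ is in its lower part and $t$ in its upper part. An \emph{array} $A$ assigns to each cut $c$ a measure $A(c)\in\prob$, equal to $\delta_0$ for all but finitely many $c$. Let $A^\star_{s,t}$ be the $\star$-product, in increasing order, of the $A(c)$ over the cuts straddled by $[s,t]$. Then $A^\star\in\Reg_\star$, and we call it a \emph{step hemigroup}. It describes a random walk with $\star$-independent steps.

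A family $(\eta_t)_{t\in I}$ in $\mea$ is \emph{increasing} if $\eta_0=0$ and $\eta_s\le\eta_t$ setwise for $s\le t$. A \emph{generator} is a pair $(\gamma,\eta)$ of a regulated function $\gamma\colon I\to\R$ with $\gamma_0=0$ and an increasing family $\eta$. We write $\eta^n\to\eta$ if $\int\varphi\,d\eta^n_t\to\int\varphi\,d\eta_t$ uniformly in $t$ for each $\varphi\in C_b(\R)$. Generators converge if moreover $\gamma^n\to\gamma$ uniformly. An increasing family has one-sided limits in total variation. Hence $b\mapsto(\gamma(b_{0,t}),\eta[b_{0,t}])_t$ identifies $\Reg_\uplus$ with the set of generators.

Limits over partitions $\pi=\{s=t_0<\dots<t_n=t\}$ are taken along refinement. For $g\colon[s,t]\to\C^+$ we set
\begin{equation}\label{eq:int}
\int_s^t\!\!\int_\R k(x,g(r))\,d\eta_r(x):=\lim_\pi\sum_{j=1}^n\int_\R k(x,g(t_j))\,(\eta_{t_j}-\eta_{t_{j-1}})(dx).
\end{equation}
For right-continuous $\eta$ and regulated $g$, this is an ordinary integral over $\R\times(s,t]$ (Lemma~\ref{lem:int}).

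\subsection{Objective and core idea}\label{ss:idea}

\begin{question}\label{q}
Does every monotone hemigroup have a L\'evy--Khintchine representation? How far beyond continuous hemigroups does the Bercovici--Pata bijection extend?
\end{question}

A jump can carry any probability measure, so the maps $F_{\mu_{s,t}}$ are no longer univalent and the method of \cite{HHM} does not apply. We compare the convolutions directly instead. Suppose that the partial convolutions of $\mu_1,\dots,\mu_n$ stay within $\theta$ of $\delta_0$. We show that their five convolutions then differ by at most $C\theta\sum_j\eta[\mu_j](\R)$, with an absolute constant $C$. The real parts $\gamma(\mu_j)$ do not enter the sum, so a drift of infinite variation does no harm. It follows that the five metrics induced by $\dd$ on the set of arrays have the same completion.

Passing between additive and multiplicative interval functions by limits over partitions is an old idea from the theory of product integrals, where bounded variation is assumed; see Mac Nerney \cite{Mac64} and Kay \cite{Kay75}. In monotone probability it appears in the Chernoff product formula of \cite{AW14}. An estimate related to ours, for monotone convolution powers, is in \cite[Section~3]{SH26}.

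\subsection{Overview of main results}\label{ss:results}

\subsubsection{Regulated hemigroups}

\begin{theorem}\label{thm:LIE}
For each $\mu\in\Reg_\rhd$ there is a unique generator $(\gamma,\eta)$ such that $f_{s,t}=F_{\mu_{s,t}}$ satisfies
\begin{equation}\label{eq:LIE}
f_{s,t}(z)=z+\gamma_s-\gamma_t+\int_s^t\!\!\int_\R\frac{1+xf_{r,t}(z)}{x-f_{r,t}(z)}\,d\eta_r(x),\qquad s\le t,\ z\in\C^+.
\end{equation}
Every generator arises in this way from exactly one $\mu\in\Reg_\rhd$.
\end{theorem}

\begin{theorem}\label{thm:homeo}
The space $\Reg_\star$ is complete and the step hemigroups are dense in it. There is a unique continuous map $\Lambda_{\star\diamond}\colon\Reg_\star\to\Reg_\diamond$ with $\Lambda_{\star\diamond}(A^\star)=A^\diamond$ for every array $A$. It is a homeomorphism with the following properties.
\begin{enumerate}
\item\label{h:prod} $(\Lambda_{\star\diamond}\mu)_{s,t}=\lim_\pi\mu_{t_0,t_1}\diamond\dots\diamond\mu_{t_{n-1},t_n}$, where $\pi$ runs over the partitions of $[s,t]$.
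\item\label{h:tan} $\Lambda_{\star\diamond}\mu$ is the only $\nu\in\Reg_\diamond$ such that, over the partitions of $I$,
\begin{equation}\label{eq:tan}
\lim_\pi\sum_j d(\mu_{t_{j-1},t_j},\nu_{t_{j-1},t_j})=0.
\end{equation}
\item\label{h:gen} Define the generator of $\mu\in\Reg_\star$ to be that of $\Lambda_{\star\uplus}\mu$. Hemigroups converge in $\Reg_\star$ if and only if their generators converge. For $\star=\rhd$, this is the generator in \eqref{eq:LIE}.
\item\label{h:cont} $\Lambda_{\star\diamond}$ preserves the laws of the jumps. It maps the continuous hemigroups onto the continuous hemigroups, and on these it is the bijection of \cite{HHM}.
\end{enumerate}
\end{theorem}

By \eqref{h:prod}, the maps commute with restriction to subintervals, so the results carry over to unbounded intervals with locally uniform convergence. Property \eqref{h:tan} is a moment-free counterpart of the equality of infinitesimal moments in \cite[Section~5.6]{HHM}.

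\subsubsection{Limit theorems}

\begin{corollary}\label{cor:BP}
Let $\mu_{n,j}\in\prob$, $1\le j\le k_n$, be arbitrary, and let $0<t_{n,1}<\dots<t_{n,k_n}\le T$. Let $S_n^\star(s,t)$ be the $\star$-product of the $\mu_{n,j}$ with $s<t_{n,j}\le t$. The following are equivalent:
\begin{enumerate}
\item\label{b:one} for one of the five convolutions, $S^\star_n(s,t)$ converges uniformly in $(s,t)$;
\item for all five convolutions, $S^\star_n(s,t)$ converges uniformly in $(s,t)$;
\item the generators $\bigl(\sum_{t_{n,j}\le t}\gamma(\mu_{n,j}),\ \sum_{t_{n,j}\le t}\eta[\mu_{n,j}]\bigr)_t$ converge to a generator $(\gamma,\eta)$.
\end{enumerate}
The five limits are then the hemigroups with generator $(\gamma,\eta)$. In \eqref{b:one} it suffices that $S_n^\star(0,t)$ converge uniformly in $t$, provided that $\star\ne*$ or the limit is continuous. The equivalence also holds in Skorokhod's sense, that is, with uniform convergence required only after time changes tending to the identity.
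\end{corollary}

\begin{corollary}\label{cor:series}
For any $\mu_1,\mu_2,\ldots\in\prob$ and any of the five convolutions, $\mu_1\star\dots\star\mu_n$ converges weakly if and only if the series $\sum_j(F_{\mu_j}(i)-i)$ converges.
\end{corollary}

For $*$ this is a form of Kolmogorov's three series theorem, whose free analogue is due to Bercovici \cite{Ber05}.

\subsubsection{Arbitrary hemigroups}

For a function $a\colon I\to\R$ and a $\rhd$-hemigroup $\nu$, define the $\rhd$-hemigroup $a\cdot\nu$ by
\[
(a\cdot\nu)_{s,t}=\delta_{-a_s}\rhd\nu_{s,t}\rhd\delta_{a_t},\qquad\text{that is,}\qquad F_{(a\cdot\nu)_{s,t}}(z)=F_{\nu_{s,t}}(z-a_t)+a_s .
\]
The first half of Question~\ref{q} has a positive answer with no hypothesis.

\begin{theorem}\label{thm:all}
For each increasing family $\eta$ there is exactly one $\gamma$ for which the hemigroup $\nu^\eta\in\Reg_\rhd$ with generator $(\gamma,\eta)$ satisfies $\Re F_{\nu^\eta_{t,T}}(i)=0$ for all $t$. Moreover:
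\begin{enumerate}
\item\label{a:bij} The map $(a,\eta)\mapsto a\cdot\nu^\eta$ is a bijection from the pairs of an arbitrary function $a$ with $a_T=0$ and an arbitrary increasing family $\eta$ onto the set of all $\rhd$-hemigroups.
\item\label{a:reg} $a\cdot\nu^\eta$ is tight if and only if $a$ is bounded, and regulated if and only if $a$ is regulated.
\item\label{a:conv} Let $\mu^n=a^n\cdot\nu^{\eta^n}$ and $\mu=a\cdot\nu^\eta$. Then $\sup_t d(\mu^n_{t,T},\mu_{t,T})\to0$ if and only if $a^n-a\to0$ uniformly and $\eta^n\to\eta$. For tight $\mu$ this is also equivalent to $\dd(\mu^n,\mu)\to0$.
\end{enumerate}
\end{theorem}

In contrast, regulatedness cannot be dropped from Theorem~\ref{thm:homeo}, nor replaced by tightness. Call a map $\Phi$ between sets of hemigroups \emph{local} if $\Phi(\mu)_{s,t}$ depends only on the $\mu_{u,v}$ with $s\le u\le v\le t$. The maps $\Lambda_{\star\diamond}$ are local.

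\begin{theorem}\label{thm:nogo}
Consider local maps $\Phi$, with values in the $*$-hemigroups, such that $\Phi(A^\rhd)=A^*$ for every array $A$.
\begin{enumerate}
\item\label{n:all} No such map exists on the set of all $\rhd$-hemigroups.
\item\label{n:tight} No such map on the set of tight $\rhd$-hemigroups is continuous for $\dd$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the subsequent sections}

Section~\ref{sec:comp} proves the comparison estimate. In Section~\ref{sec:reg} it yields a continuous proper map from $\Reg_\star$ onto $\Reg_\uplus$. Section~\ref{sec:LK} shows that this map is injective, by recovering a hemigroup from its generator. The results on regulated hemigroups are assembled in Section~\ref{sec:main}, and Theorems~\ref{thm:all} and \ref{thm:nogo} are proved in Section~\ref{sec:gen}. The proofs use neither Loewner's differential equation nor the theorems of \cite{HHM}.

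\section{Comparison of the five convolutions}\label{sec:comp}

\subsection{A complete metric}\label{ss:metric}

Write $m(\mu)=\eta[\mu](\R)$ and $\|\mu\|=d(\mu,\delta_0)$. We have
\begin{equation}\label{eq:k}
k(x,z)=-x+\frac{1+x^2}{x-z},\qquad k(x,i)=i,\qquad |k(x,iy)|\le y\quad(y\ge1).
\end{equation}
Hence $K_\mu(i)=\gamma(\mu)-im(\mu)$, and
\begin{equation}\label{eq:norm}
|K_\mu(i)|\le\|\mu\|\le|\gamma(\mu)|+m(\mu)\le2|K_\mu(i)|.
\end{equation}
If $|z-i|\le1/2$, then $|x-z|\ge|x-i|/2$ for real $x$, so \eqref{eq:k} gives
\begin{equation}\label{eq:lip}
|K_\mu(z)-K_\mu(i)|\le2m(\mu)|z-i|.
\end{equation}
For $y\ge1$ let $D_y\mu$ be the image of $\mu$ under $x\mapsto x/y$. Then
\begin{equation}\label{eq:dil}
K_{D_y\mu}(z)=\frac{K_\mu(yz)}y,\quad \|D_y\mu\|\le\|\mu\|,\quad m(D_y\mu)=\int\frac{1+x^2}{y^2+x^2}\,\eta[\mu](dx)\le m(\mu).
\end{equation}
Finally, since $\uplus$ adds the functions $K$,
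\begin{equation}\label{eq:sub}
d(\mu\uplus\nu,\mu'\uplus\nu')\le d(\mu,\mu')+d(\nu,\nu').
\end{equation}

\begin{lemma}\label{lem:metric}
The metric $d$ is complete and induces the weak topology.
\end{lemma}

\begin{proof}
The function $k(x,iy)/y$ is bounded and tends to $0$ as $y\to\infty$, locally uniformly in $x$. If $\mu_n\to\mu$ weakly, the measures $\eta[\mu_n]$ are bounded and tight, so $K_{\mu_n}(iy)/y\to0$ uniformly in $n$. Since $K_{\mu_n}\to K_\mu$ locally uniformly, $d(\mu_n,\mu)\to0$.

Let $(\mu_n)$ be Cauchy for $d$. Then $\gamma(\mu_n)$ and $m(\mu_n)$ are bounded, and $K_{\mu_n}(iy)/y\to0$ uniformly in $n$. By \eqref{eq:dil}, $\eta[\mu_n](\{|x|\ge y\})\le2|K_{\mu_n}(iy)|/y$. Thus every subsequence has a weakly convergent subsequence. By the first paragraph, its limit is the $d$-limit of the whole sequence. So $(\mu_n)$ converges both weakly and for $d$.
\end{proof}

We record two consequences. First, a set $S\subset\prob$ is tight exactly when $D_y\mu\to\delta_0$ uniformly on $S$, that is, when
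\begin{equation}\label{eq:tight}
\lim_{y\to\infty}\sup_{\mu\in S}\|D_y\mu\|=0.
\end{equation}
Second, let $(\mu_\tau)_\tau$ be a tight family. Then $\sup_\tau d(\mu^n_\tau,\mu_\tau)\to0$ if and only if $\mu^{n_l}_{\tau_l}\to\rho$ whenever $n_l\to\infty$ and $\mu_{\tau_l}\to\rho$. This condition involves only the topology. It is therefore equivalent to each of the following, uniformly in $\tau$: convergence of $\int\varphi\,d\mu^n_\tau$ for every $\varphi\in C_b(\R)$; convergence of $F_{\mu^n_\tau}$ on every compact set; convergence of $\gamma(\mu^n_\tau)$ and of $\int\varphi\,d\eta[\mu^n_\tau]$ for every $\varphi\in C_b(\R)$.

\subsection{Division}

\begin{lemma}\label{lem:div}
\begin{enumerate}
\item\label{d:t} If $(\mu_n)$ and $(\mu_n\star\nu_n)$ are tight, so is $(\nu_n)$.
\item\label{d:c} Suppose $\mu\star\nu=\mu\star\nu'$. Then $\nu=\nu'$ if $\star\ne*$, if $\nu'=\delta_0$, or if the characteristic function $\widehat\mu$ has no zeros.
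\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{d:t} A sequence $(\nu_n)$ is tight if and only if $D_{y_n}\nu_n\to\delta_0$ whenever $y_n\to\infty$. So it suffices to show that $\mu_n\to\delta_0$ and $\lambda_n:=\mu_n\star\nu_n\to\delta_0$ imply $\nu_n\to\delta_0$.

This is clear for $\uplus$. For $*$ and $\boxplus$, the L\'evy distance between $\lambda_n$ and $\nu_n$ is at most that between $\mu_n$ and $\delta_0$ (see \cite[Proposition~4.13]{BV93} for $\boxplus$). For $\rhd$, note that $G_{\mu_n}(w)-1/w\to0$ uniformly on $\Im w\ge1$. As $G_{\lambda_n}(i)=G_{\mu_n}(F_{\nu_n}(i))$, we get $F_{\nu_n}(i)\to i$, and \eqref{eq:norm} applies. For $\lhd$, we have $w_n:=F_{\mu_n}(i)\to i$ and $K_{\nu_n}(w_n)=K_{\lambda_n}(i)-K_{\mu_n}(i)\to0$. By \eqref{eq:lip}, $|K_{\nu_n}(i)|\le2|K_{\nu_n}(w_n)|$ for large $n$.

\eqref{d:c} For $\uplus$ and $\boxplus$, subtract the linearizing transforms. For $\lhd$, the functions $F_\nu$ and $F_{\nu'}$ agree on the open set $F_\mu(\C^+)$. For $\rhd$, the map $F_\mu$ is injective on a truncated cone at infinity \cite{BV93}, which contains $F_\nu(iy)$ and $F_{\nu'}(iy)$ for large $y$. For $*$, we have $\widehat\nu=\widehat{\nu'}$ wherever $\widehat\mu\neq0$, and a characteristic function equal to $1$ near the origin is identically $1$.
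\end{proof}

\subsection{The comparison estimate}

For $\mu_1,\dots,\mu_n\in\prob$ put
\[
\mu^\star=\mu_1\star\dots\star\mu_n,\qquad \theta^\star=\max_{j\le l}\|\mu_j\star\dots\star\mu_l\|,\qquad M=\sum_jm(\mu_j).
\]
Note that $M=m(\mu^\uplus)\le\theta^\uplus$.

\begin{lemma}\label{lem:key}
There are absolute constants $\theta_0>0$ and $C_0\ge1$ such that $\theta^\uplus\le\theta_0$ implies $d(\mu^\star,\mu^\uplus)\le C_0\theta^\uplus M$.
\end{lemma}

\begin{proof}
Write $\theta=\theta^\uplus\le1/8$, $K_j=K_{\mu_j}$, $\gamma_j=\gamma(\mu_j)$ and $m_j=m(\mu_j)$. By \eqref{eq:dil}, applying $D_y$ to all the measures increases neither $\theta$ nor $M$. So it is enough to prove
\begin{equation}\label{eq:ati}
\Bigl|K_{\mu^\star}(i)-\sum_jK_j(i)\Bigr|\le C_0\theta M.
\end{equation}

\smallskip\noindent\emph{Monotone and anti-monotone convolution.}
By reversing the order we may take $\star=\rhd$. Let $z_n=i$ and $z_{j-1}=F_{\mu_j}(z_j)$, so that $z_j=i-\sum_{l>j}K_l(z_l)$. If $|z_l-i|\le2\theta$ for all $l>j$, then \eqref{eq:lip} gives $|z_j-i|\le\theta+4\theta M\le2\theta$. This bound thus holds for every $j$. Since $K_{\mu^\rhd}(i)=i-z_0=\sum_jK_j(z_j)$, another use of \eqref{eq:lip} gives \eqref{eq:ati}.

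\smallskip\noindent\emph{Free convolution.}
By \cite[Corollary~2.2]{CG11} there are reciprocal Cauchy transforms $\omega_1,\dots,\omega_n$ with $F_{\mu^\boxplus}=F_{\mu_j}\circ\omega_j$ for all $j$ and $\sum_j\omega_j(z)=z+(n-1)F_{\mu^\boxplus}(z)$. It follows that
\[
K_{\mu^\boxplus}(z)=\sum_lK_l(\omega_l(z)),\qquad \omega_j(z)=z-\sum_{l\ne j}K_l(\omega_l(z)).
\]
The function $r(y)=\max_j|\omega_j(iy)/y-i|$ is continuous on $[1,\infty)$ and tends to $0$ at infinity. Suppose $r(y)\le1/2$. The second identity, with \eqref{eq:lip} for the measures $D_y\mu_l$, gives $r(y)\le2\theta+2\theta r(y)$. Hence $r(y)\le3\theta<1/2$. By continuity $r(1)\le3\theta$. The first identity and \eqref{eq:lip} now give \eqref{eq:ati}.

\smallskip\noindent\emph{Classical convolution.}
We use Lindeberg's replacement method. Below, $C$ and the constants in $O(\cdot)$ are absolute. Let $X_j$ be independent with laws $\mu_j$, and put $u(x)=1/(i-x)$. Then $|u|^2=-\Im u$ and $\E u(X_j)=1/w_j$, where $w_j=i(1+m_j)-\gamma_j$. So $u(X_j)$ has variance $m_j/|w_j|^2$, and $|\E u(X_j)-u(\gamma_j)|\le m_j/|w_j|$. As $|w_j|\ge1+m_j$,
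\begin{equation}\label{eq:var}
|\E u(X_j)-u(\gamma_j)|\le m_j,\qquad \E|u(X_j)-u(\gamma_j)|^2\le m_j.
\end{equation}
For $\varphi\in C_b^2(\R;\C)$ let $|\varphi|_2=\max_{0\le p\le2}\sup|\varphi^{(p)}|$ and $L_j\varphi=\E\varphi(X_j-\gamma_j)-\varphi(0)$. The function
\[
\psi(x)=\varphi(x-\gamma_j)-\varphi(0)-\frac{\varphi'(0)}{u'(\gamma_j)}\bigl(u(x)-u(\gamma_j)\bigr)
\]
satisfies $\psi(\gamma_j)=\psi'(\gamma_j)=0$ and $|\psi|_2\le C|\varphi|_2$, because $|\gamma_j|\le1$. Also $|u(x)-u(\gamma_j)|\ge\frac14\min(1,|x-\gamma_j|)$. Hence $|\psi|\le C|\varphi|_2|u-u(\gamma_j)|^2$, and \eqref{eq:var} yields
\begin{equation}\label{eq:L}
|L_j\varphi|\le Cm_j|\varphi|_2.
\end{equation}

Let $\Gamma=\sum_j\gamma_j$, so that $|\Gamma|\le\theta$, and let $S_l=\sum_{j\le l}(X_j-\gamma_j)$. By independence,
\begin{equation}\label{eq:tel}
\E\varphi(S_l)-\varphi(0)=\sum_{j\le l}L_j\bigl(\E\varphi(S_{j-1}+\cdot)\bigr)=O(M|\varphi|_2).
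\end{equation}
Applying this to translates of $u$, $u'$ and $u''$ shows that $|\E u(\Gamma+S_{j-1}+\cdot)-u|_2\le C\theta$. We then take $\varphi=u(\Gamma+\cdot)$ and $l=n$ in \eqref{eq:tel}, and use \eqref{eq:L}:
\[
G_{\mu^*}(i)=u(\Gamma)+\sum_jL_ju+O(\theta M).
\]
Here $\sum_jL_ju=O(M)$ and $u(\Gamma)^{-2}=-1+O(\theta)$. For small $\theta_0$, taking reciprocals gives
\[
K_{\mu^*}(i)=\Gamma-\sum_jL_ju+O(\theta M).
\]
The same formula for the single measure $\mu_j$ reads $K_j(i)=\gamma_j-L_ju+O(\theta m_j)$. Summing over $j$ proves \eqref{eq:ati}.
\end{proof}

\begin{proposition}\label{prop:comp}
There are absolute constants $\theta_1>0$ and $C_1$ such that, for any $\star$ and $\diamond$, the condition $\theta^\star\le\theta_1$ implies
\[
\theta^\diamond\le4\theta^\star,\qquad M\le2m(\mu^\star),\qquad d(\mu^\star,\mu^\diamond)\le C_1\theta^\star M.
\]
\end{proposition}

\begin{proof}
Let $\theta_1=\min(\theta_0/3,1/(9C_0))$. We show by induction on $n$ that $\theta^\uplus\le2\theta^\star$. This is trivial for $n=1$. For $n\ge2$, the boolean products of fewer than $n$ consecutive measures have norm at most $2\theta^\star$. So $\theta^\uplus\le3\theta^\star\le\theta_0$ by \eqref{eq:sub}. Lemma~\ref{lem:key} then gives $\|\mu^\uplus\|\le\theta^\star+9C_0(\theta^\star)^2\le2\theta^\star$, which completes the induction.

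Now $C_0\theta^\uplus\le1/2$. Lemma~\ref{lem:key}, applied to each block of consecutive measures, gives $\theta^\diamond\le2\theta^\uplus\le4\theta^\star$. It also gives $|m(\mu^\star)-M|\le M/2$ and $d(\mu^\star,\mu^\diamond)\le4C_0\theta^\star M$.
\end{proof}

\section{Regulated hemigroups}\label{sec:reg}

\subsection{Approximation by arrays}

A finite set $\cC$ of cuts divides $I$ into intervals, possibly singletons, which we call \emph{cells}. Recall that a map from $I$ to a complete metric space is regulated if and only if, for each $\eps>0$, it varies by at most $\eps$ on the cells of some $\cC$. Such a map has relatively compact range, and uniform limits of regulated maps are regulated. Put
\[
\osc(\mu,\cC)=\sup\{\|\mu_{s,t}\|: s\le t\text{ lie in the same cell}\}.
\]
For nondecreasing $p\colon I\to I$, let $\mu\circ p$ be the hemigroup $(\mu_{p(s),p(t)})_{s\le t}$. If $p$ has finite range, $\mu\circ p$ is a step hemigroup.

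\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item\label{r:osc} Every $\mu\in\Reg_\star$ is tight and satisfies $\inf_\cC\osc(\mu,\cC)=0$.
\item\label{r:p} For each compact $S\subset\prob$ there is a nondecreasing function $\omega_S$ with $\omega_S(\eps)\to0$ as $\eps\to0$ and the following property. If $\mu$ takes values in $S$ and $p$ maps each cell of $\cC$ into itself, then $\dd(\mu,\mu\circ p)\le\omega_S(\osc(\mu,\cC))$.
\item\label{r:dense} $\Reg_\star$ is complete, and it is the closure of the set of step hemigroups.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{r:osc} Tightness follows from Lemma~\ref{lem:div}\,\eqref{d:t}. If $s_n\le t_n$ and $d(\mu_{0,s_n},\mu_{0,t_n})\to0$, then every cluster point $\nu$ of $\mu_{s_n,t_n}$ satisfies $\rho\star\nu=\rho$ for some $\rho$. By Lemma~\ref{lem:div}\,\eqref{d:c},
\begin{equation}\label{eq:small}
d(\mu_{0,s_n},\mu_{0,t_n})\to0\quad\Longrightarrow\quad\|\mu_{s_n,t_n}\|\to0.
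\end{equation}
Since $t\mapsto\mu_{0,t}$ is regulated, the claim follows.

\eqref{r:p} With $s'=\min(s,p(s))$ and $t'=\max(t,p(t))$ we have
\[
\mu_{s',s}\star\mu_{s,t}\star\mu_{t,t'}=\mu_{s',p(s)}\star\mu_{p(s),p(t)}\star\mu_{p(t),t'}.
\]
The four outer factors have norm at most $\osc(\mu,\cC)$, and the triple product is uniformly continuous on $S^3$.

\eqref{r:dense} Density follows from \eqref{r:osc} and \eqref{r:p}, with $p$ constant on each cell. A Cauchy sequence converges uniformly by Lemma~\ref{lem:metric}. Its limit is a hemigroup because $\star$ is continuous, and it is regulated.
\end{proof}

Time reversal $\mu\mapsto(\mu_{T-t,T-s})_{s\le t}$ is isometric and preserves step hemigroups. By \eqref{r:dense}, it exchanges $\Reg_\rhd$ and $\Reg_\lhd$ and preserves $\Reg_\uplus$. Again by \eqref{r:dense}, $s\mapsto\mu_{s,t}$ is regulated for $\mu\in\Reg_\star$, and the \emph{jumps}
\[
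\mu_{r-}=\lim_{s\uparrow r}\mu_{s,r},\qquad \mu_{r+}=\lim_{t\downarrow r}\mu_{r,t}
\]
exist. The jump $\mu_c$ at a cut $c$ satisfies $d(\mu_c,\nu_c)\le\dd(\mu,\nu)$, and $(A^\star)_c=A(c)$. In particular, $A^\star$ determines $A$. By \eqref{r:osc}, for each $\eps>0$ only finitely many jumps have norm above $\eps$.

We shall use the following observation. Given $\cC$, in every sufficiently fine partition the cuts of $\cC$ are straddled by distinct subintervals. The increments over these subintervals are as close to the jumps as we wish. Each remaining subinterval lies in a single cell.

\subsection{The generator map}

We call two hemigroups \emph{tangent} if they satisfy \eqref{eq:tan}.

\begin{proposition}\label{prop:map}
The map $A^\star\mapsto A^\uplus$ extends uniquely to a continuous map $\Lambda_\star\colon\Reg_\star\to\Reg_\uplus$. Moreover:
\begin{enumerate}
\item\label{m:tan} $\mu$ and $\Lambda_\star\mu$ have the same jumps and are tangent;
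\item\label{m:proper} if $\Lambda_\star\mu^n$ converges, then $(\mu^n)$ has a convergent subsequence;
\item\label{m:onto} $\Lambda_\star$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
For the extension, it suffices to show that $(A_n^\uplus)$ is Cauchy whenever $A_n^\star\to\mu$ in $\Reg_\star$. Fix a set $\cC_0$ of $N_0$ cuts with $\osc(\mu,\cC_0)<\theta_1$. For large $n$, Proposition~\ref{prop:comp} applies in each cell and gives
\[
\sum_{c\notin\cC_0}m(A_n(c))\le M_0:=2\theta_1(N_0+1).
\]
Let $0<\eps<\theta_1$, and take a set $\cC\supset\cC_0$ of $N$ cuts with $\osc(\mu,\cC)<\eps$. Then $\osc(A_n^\star,\cC)<\eps$ for large $n$.

Fix $s\le t$. The entries of $A_n$ at the cuts straddled by $[s,t]$ fall into at most $N+1$ blocks inside cells and at most $N$ single entries at cuts of $\cC$. Let $B_n$ be the measure obtained by convolving with $\star$ inside each block, and then convolving the results and the single entries with $\uplus$. By \eqref{eq:sub} and Proposition~\ref{prop:comp},
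\[
d\bigl(B_n,(A_n^\uplus)_{s,t}\bigr)\le C_1\eps M_0.
\]
For two indices $n$ and $l$, the $\star$-products of corresponding blocks, and corresponding single entries, are increments of $A_n^\star$ and $A_l^\star$ over a common interval. Thus $d(B_n,B_l)\le(2N+1)\dd(A_n^\star,A_l^\star)$. For large $n$ and $l$ we obtain
\[
\dd(A_n^\uplus,A_l^\uplus)\le(2N+1)\dd(A_n^\star,A_l^\star)+2C_1\eps M_0.
\]
Letting $n,l\to\infty$ and then $\eps\to0$ shows that $(A_n^\uplus)$ is Cauchy.

\eqref{m:tan} Let $b=\Lambda_\star\mu$. The jumps agree for arrays, hence in the limit. With $\eps$ and $\cC$ as above, Proposition~\ref{prop:comp} for $A_n$ gives in the limit
\[
d(\mu_{s,t},b_{s,t})\le C_1\eps\,m(b_{s,t})\qquad\text{if $s\le t$ lie in one cell.}
\]
In a fine partition, the subintervals lying in cells therefore contribute at most $C_1\eps\,m(b_{0,T})$ to the sum in \eqref{eq:tan}. The other $N$ subintervals contribute at most $\eps$, since the jumps agree.

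\eqref{m:proper} By density and continuity we may assume $\mu^n=A_n^\star$. Let $A_n^\uplus\to b$. The increments of all the $A_n^\uplus$ form a tight set. Choose $\cC_0$ with $\osc(b,\cC_0)<\theta_1$, and discard finitely many $n$ so that $\osc(A_n^\uplus,\cC_0)\le\theta_1$. For $s\le t$ in one cell, Proposition~\ref{prop:comp} applied to the dilated entries gives
\[
\|D_y(A_n^\star)_{s,t}\|\le4\sup_{u\le v}\|D_y(A_n^\uplus)_{u,v}\|.
\]
By \eqref{eq:tight}, these increments of the $A_n^\star$ form a tight set. The entries $A_n(c)$, $c\in\cC_0$, converge. Every increment of $A_n^\star$ is a product of a bounded number of measures of these two kinds. So all the $A_n^\star$ take values in one compact set $S$.

Given $0<\eps<\theta_1$, choose $\cC$ with $\osc(b,\cC)<\eps$, and let $p$ send each cell to one of its points. For large $n$ we have $\osc(A_n^\star,\cC)\le4\eps$, hence $\dd(A_n^\star,A_n^\star\circ p)\le\omega_S(4\eps)$. The hemigroups $A_n^\star\circ p$ form a totally bounded set, being given by finitely many measures in $S$. Therefore $(A_n^\star)$ is totally bounded in the complete space $\Reg_\star$.

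\eqref{m:onto} Approximate $b\in\Reg_\uplus$ by step hemigroups $A_n^\uplus$, and apply \eqref{m:proper} to $A_n^\star$.
\end{proof}

From now on, the \emph{generator} of $\mu\in\Reg_\star$ is that of $\Lambda_\star\mu$. Convergence in $\Reg_\uplus$ is the same as convergence of generators, by the end of Section~\ref{ss:metric} and the bound $\dd(b,b')\le2\sup_td(b_{0,t},b'_{0,t})$.

\section{L\'evy--Khintchine representations}\label{sec:LK}

\subsection{The Loewner integral equation}

By \eqref{eq:k}, for each compact $Z\subset\C^+$ there is a constant $L$ such that
\begin{equation}\label{eq:kL}
|k(x,z)|\le L,\qquad |k(x,z)-k(x,w)|\le L|z-w|\qquad(x\in\R,\ z,w\in Z).
\end{equation}

\begin{lemma}\label{lem:int}
Let $\eta$ be increasing, and let $g\colon[s,t]\to Z$ be regulated. Then the limit \eqref{eq:int} exists. It is continuous under $\eta^n\to\eta$ together with uniform convergence of $g$. If $\eta$ is right-continuous, it equals $\int_{\R\times(s,t]}k(x,g(r))\,\mathcal H(dx\,dr)$, where $\mathcal H(B\times[0,r])=\eta_r(B)$.
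\end{lemma}

\begin{proof}
By \eqref{eq:kL}, changing $g$ uniformly by $\eps$ changes every sum in \eqref{eq:int} by at most $L\eps\,\eta_T(\R)$. So we may assume that $g$ is a step function. The sums then converge to a finite linear combination of values and one-sided limits of the functions $r\mapsto\int k(x,w)\,\eta_r(dx)$, with $w$ in the range of $g$. All three claims follow from this expression.
\end{proof}

\begin{proposition}\label{prop:LIE}
Let $\mu\in\Reg_\rhd$ have generator $(\gamma,\eta)$, and fix $t$ and $z$. Then $s\mapsto F_{\mu_{s,t}}(z)$ solves \eqref{eq:LIE}, and it is the only regulated solution with relatively compact range in $\C^+$. Consequently $\Lambda_\rhd$ and $\Lambda_\lhd$ are injective.
\end{proposition}

\begin{proof}
For every partition of $[s,t]$, the hemigroup law gives the telescoping identity
\[
f_{s,t}(z)-z=-\sum_jK_{\mu_{t_{j-1},t_j}}\bigl(f_{t_j,t}(z)\bigr).
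\]
Suppose that $\mu=A^\rhd$. In a fine partition each subinterval straddles at most one nontrivial entry, so $\mu_{t_{j-1},t_j}=A^\uplus_{t_{j-1},t_j}$. By \eqref{eq:K}, the identity is then \eqref{eq:LIE}. The general case follows from the density of step hemigroups, the continuity of $\Lambda_\rhd$ and Lemma~\ref{lem:int}.

Let $g$ and $\tilde g$ be two solutions with values in a compact set $Z$. Put $e=|g-\tilde g|$ and $m_r=\eta_r(\R)$. For every partition of $[s,t]$ and every $q\ge0$, comparison with $\int_{m_s}^{m_t}(m_t-v)^q\,dv$ shows that
\begin{equation}\label{eq:gron}
\sum_j(m_t-m_{t_j})^q(m_{t_j}-m_{t_{j-1}})\le\frac{(m_t-m_s)^{q+1}}{q+1}.
\end{equation}
By \eqref{eq:kL} and induction, $e(s)\le(\sup e)\,L^q(m_t-m_s)^q/q!$ for all $q$. Hence $e=0$, and the generator determines $\mu$. Time reversal intertwines $\Lambda_\rhd$ and $\Lambda_\lhd$ on step hemigroups, hence everywhere, so $\Lambda_\lhd$ is injective too.
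\end{proof}

\subsection{Classical and free hemigroups}

For $(\gamma,\sigma)\in\R\times\mea$ and $\star\in\{*,\boxplus,\uplus\}$, let $\nu_\star^{\gamma,\sigma}$ be the $\star$-infinitely divisible law with that L\'evy--Khintchine pair. Thus $\gamma-\int k(x,z)\,\sigma(dx)$ is both the function $K$ of $\nu_\uplus^{\gamma,\sigma}$ and the Voiculescu transform of $\nu_\boxplus^{\gamma,\sigma}$, while $\nu_*^{\gamma,\sigma}$ has characteristic function
\[
\exp\Bigl(i\gamma\xi+\int_\R\Bigl(e^{i\xi x}-1-\frac{i\xi x}{1+x^2}\Bigr)\frac{1+x^2}{x^2}\,\sigma(dx)\Bigr).
\]
We need the following known result.

\begin{proposition}[\cite{CG08}, {\cite[Section~5]{Wan08}}]\label{prop:Wang}
Let $x_n\in\R$, and let $\alpha_{n,j}\in\prob$, $1\le j\le k_n$, satisfy $\max_j\|\alpha_{n,j}\|\to0$. If $\delta_{x_n}\star\alpha_{n,1}\star\dots\star\alpha_{n,k_n}\to\nu_\star^{\gamma,\sigma}$ for one $\star\in\{*,\boxplus,\uplus\}$, then this holds for all three.
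\end{proposition}

\begin{proposition}\label{prop:LK}
Let $\star\in\{*,\boxplus\}$, let $\mu\in\Reg_\star$ have generator $(\gamma,\eta)$, and let $s<t$. Let $c_1,c_2,\ldots$ be distinct cuts straddled by $[s,t]$, including all those with a nontrivial jump. Put
\[
\beta_l=\mu_{c_l},\qquad \beta_l^\circ=\beta_l\star\delta_{-\gamma(\beta_l)},\qquad \sigma=\eta_t-\eta_s-\sum_l\eta[\beta_l].
\]
Then $\sigma\in\mea$ and
\begin{equation}\label{eq:LK}
\mu_{s,t}=\lim_{n\to\infty}\nu_\star^{\gamma_t-\gamma_s,\sigma}\star\beta_1^\circ\star\dots\star\beta_n^\circ.
\end{equation}
Consequently $\Lambda_*$ and $\Lambda_\boxplus$ are injective.
\end{proposition}

\begin{proof}
The $\beta_l$ are also the jumps of $b=\Lambda_\star\mu$, and $\eta[\,\cdot\,]$ is additive under $\uplus$. Hence $\sigma\ge0$. Moreover $\|\beta_l\|\to0$. Put $x_n=\sum_{l\le n}\gamma(\beta_l)$.

Choose $\cC\supset\{c_1,\dots,c_n\}$ with $\osc(\mu,\cC)\le1/n$, and then a partition of $[s,t]$ so fine that the following hold.
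\begin{enumerate}
\item The cuts $c_1,\dots,c_n$ are straddled by distinct subintervals. The increments $\beta_{n,1},\dots,\beta_{n,n}$ of $\mu$ over them satisfy $\sum_ld(\beta_{n,l},\beta_l)\le1/n$, and $\tau_n:=\delta_{-x_n}\star\beta_{n,1}\star\dots\star\beta_{n,n}$ is within $1/n$ of $\beta_1^\circ\star\dots\star\beta_n^\circ$.
\item The remaining increments $\alpha_{n,1},\dots,\alpha_{n,k_n}$ of $\mu$ have norm at most $1/n+\sup_{l>n}\|\beta_l\|$.
\item $\sum_jd(\mu_{t_{j-1},t_j},b_{t_{j-1},t_j})\le1/n$.
\end{enumerate}
By (i), (iii) and the additivity of $K$, the measure $\delta_{x_n}\uplus\alpha_{n,1}\uplus\dots\uplus\alpha_{n,k_n}$ is within $2/n$ of the measure whose pair in \eqref{eq:K} is
\[
\Bigl(\gamma_t-\gamma_s,\ \eta_t-\eta_s-\sum_{l\le n}\eta[\beta_l]\Bigr).
\]
It therefore tends to $\nu_\uplus^{\gamma_t-\gamma_s,\sigma}$. By (ii) and Proposition~\ref{prop:Wang},
\[
\rho_n:=\delta_{x_n}\star\alpha_{n,1}\star\dots\star\alpha_{n,k_n}\longrightarrow\nu_\star^{\gamma_t-\gamma_s,\sigma}.
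\]
Commutativity gives $\mu_{s,t}=\rho_n\star\tau_n$, so $(\tau_n)$ is tight by Lemma~\ref{lem:div}. Now \eqref{eq:LK} follows from (i) and the uniform continuity of $\star$ on compact sets. The right-hand side of \eqref{eq:LK} depends only on $b$.
\end{proof}

\section{Main results: the regulated case}\label{sec:main}

\subsection{The homeomorphisms}

Each $\Lambda_\star$ is a continuous bijection by Propositions~\ref{prop:map}, \ref{prop:LIE} and \ref{prop:LK}. Its inverse is continuous by Proposition~\ref{prop:map}\,\eqref{m:proper}.

\begin{proof}[Proof of Theorem~\ref{thm:LIE}]
By Proposition~\ref{prop:LIE}, $\mu$ satisfies \eqref{eq:LIE} with a given generator if and only if $\mu$ is the preimage of that generator under $\Lambda_\rhd$. Since $\Lambda_\rhd$ is bijective, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Completeness and density are in Lemma~\ref{lem:reg}. The homeomorphism $\Lambda_{\star\diamond}=\Lambda_\diamond^{-1}\Lambda_\star$ maps $A^\star$ to $A^\diamond$, and it is the only continuous map to do so, by density. Statement \eqref{h:gen} has been proved.

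\eqref{h:prod} Given $\eps>0$, choose $\cC$ with $\osc(\mu,\cC)\le\eps$. Let $\pi$ be any partition of $I$ that contains $s$ and $t$ and meets every cell. There is a nondecreasing $p\colon I\to\pi$ that fixes the points of $\pi$ and maps each cell into itself. Then $\mu\circ p=A_\pi^\star$, where the entries of $A_\pi$ are the increments of $\mu$ along $\pi$. By Lemma~\ref{lem:reg}\,\eqref{r:p}, $A_\pi^\star$ is uniformly close to $\mu$ when $\eps$ is small. By continuity, $A_\pi^\diamond$ is close to $\Lambda_{\star\diamond}\mu$. Finally, $(A_\pi^\diamond)_{s,t}$ is the product in \eqref{h:prod}.

\eqref{h:tan} Tangency is an equivalence relation, and tangent boolean hemigroups are equal by \eqref{eq:sub}. By Proposition~\ref{prop:map}\,\eqref{m:tan}, $\mu\in\Reg_\star$ and $\nu\in\Reg_\diamond$ are thus tangent if and only if $\Lambda_\star\mu=\Lambda_\diamond\nu$.

\eqref{h:cont} Jumps are preserved by Proposition~\ref{prop:map}. A continuous hemigroup has only trivial jumps. Conversely, if all jumps are trivial, then $t\mapsto\mu_{0,t}$ is continuous. By \eqref{eq:small}, $\|\mu_{s,t}\|\to0$ uniformly as $t-s\to0$. Joint continuity follows by comparing $\mu_{s,t}$ and $\mu_{u,v}$ with $\mu_{\min(s,u),\max(t,v)}$, as in Lemma~\ref{lem:reg}\,\eqref{r:p}. For continuous generators, \eqref{eq:LIE}, its time reversal and \eqref{eq:LK} are the formulas that define the bijections in \cite{HHM}.
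\end{proof}

\subsection{Limit theorems}

\begin{proposition}\label{prop:marg}
Let $\mu^n\in\Reg_\star$, and suppose that $\mu^n_{0,t}\to\rho_t$ uniformly in $t$. If $\star\ne*$, or if $t\mapsto\rho_t$ is continuous, then $(\mu^n)$ converges in $\Reg_\star$.
\end{proposition}

\begin{proof}
The measures $\mu^n_{0,t}$ form a tight set. By Lemma~\ref{lem:div}, so do the $\mu^n_{s,t}$. Suppose that $(\mu^n)$ is not Cauchy. By compactness, there are $n_l,n_l'\to\infty$ and $s_l\le t_l$ such that $\rho_{s_l}\to\rho$ and $\rho_{t_l}\to\rho'$, while $\mu^{n_l}_{s_l,t_l}$ and $\mu^{n'_l}_{s_l,t_l}$ have distinct limits $\nu$ and $\nu'$. Then $\rho\star\nu=\rho'=\rho\star\nu'$. For $\star\ne*$ this contradicts Lemma~\ref{lem:div}\,\eqref{d:c}.

For $\star=*$ and continuous $(\rho_t)$, it remains to see that $\widehat\rho_t$ has no zeros. As in the proof of \eqref{eq:small}, $\|\mu^n_{s,t}\|\to0$ as $n\to\infty$ and $t-s\to0$. So for each $\xi$ there is $N$ with $|\widehat{\mu^n_{s,t}}(\xi)|\ge1/2$ whenever $n\ge N$ and $t-s\le T/N$. Hence $|\widehat\rho_t(\xi)|\ge2^{-N}$.
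\end{proof}

\begin{remark}
If $t\mapsto\eta_t(\R)$ is continuous, then weak convergence of $\eta^n_t$ to $\eta_t$ for each $t$ already implies $\eta^n\to\eta$, by P\'olya's theorem on monotone functions. Thus Theorem~\ref{thm:homeo} and Proposition~\ref{prop:marg} contain all the equivalences of \cite[Theorem~1.14]{HHM}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:BP}]
We have $S_n^\star=A_n^\star$, where $A_n$ has the entry $\mu_{n,j}$ at the cut $t_{n,j}-$. Apply Theorem~\ref{thm:homeo} and Proposition~\ref{prop:marg}. A time change only moves the entries of the array, in the same way for every $\star$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Take a strictly increasing sequence $0<t_j\uparrow T$, and let $A_n$ have the entries $\mu_j$ at $t_j-$ for $j\le n$. If $A_n^\star$ converges, so does $\mu_1\star\dots\star\mu_n$. Conversely, suppose that these products converge. By Lemma~\ref{lem:div}, the blocks $\mu_j\star\dots\star\mu_l$ form a tight set, and they tend to $\delta_0$ as $l\ge j\to\infty$. For $l>n$, each increment of $A_l^\star$ is the corresponding increment of $A_n^\star$ convolved with a (possibly empty) block of indices above $n$. So $(A_n^\star)$ is Cauchy, by uniform continuity of $\star$ on compact sets.

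By Theorem~\ref{thm:homeo}, convergence therefore does not depend on $\star$. For $\star=\uplus$, \eqref{eq:norm} shows that it is equivalent to the Cauchy criterion for $\sum_jK_{\mu_j}(i)$.
\end{proof}

\section{Main results: the general case}\label{sec:gen}

\subsection{Representation of arbitrary monotone hemigroups}

Call a $\rhd$-hemigroup $\nu$ \emph{centered} if $\Re F_{\nu_{t,T}}(i)=0$ for all $t$. This normalization is taken from \cite[Section~6.2]{HHM}, where it is applied to continuous hemigroups.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Step 1: centering.} Every $\rhd$-hemigroup $\mu$ is uniquely of the form $a\cdot\nu$ with $a_T=0$ and $\nu$ centered. Indeed, one must take $a_t=\Re F_{\mu_{t,T}}(i)$ and $\nu=(-a)\cdot\mu$.

We claim that a centered $\nu$ is regulated. For $s\le t$ we have $F_{\nu_{s,T}}=F_{\nu_{s,t}}\circ F_{\nu_{t,T}}$, so $\Im F_{\nu_{s,T}}\ge\Im F_{\nu_{t,T}}$. By Stieltjes inversion, $\eta[\nu_{s,T}]\ge\eta[\nu_{t,T}]$. Since also $\gamma(\nu_{t,T})=0$, the map $t\mapsto\nu_{t,T}$ is regulated. The time reversal of $\nu$ thus belongs to $\Reg_\lhd$, and so $\nu\in\Reg_\rhd$.

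\smallskip\noindent
\emph{Step 2: the generators of centered hemigroups.} Fix an increasing family $\eta$, and put $m_t=\eta_t(\R)$. By Proposition~\ref{prop:LIE} with $(t,z)=(T,i)$, the hemigroup with generator $(\gamma,\eta)$ is centered if and only if some regulated function $y\ge1$ satisfies
\begin{equation}\label{eq:y}
y_s=1+\Im\int_s^T\!\!\int_\R k(x,iy_r)\,d\eta_r(x),\qquad
\gamma_T-\gamma_s=\Re\int_s^T\!\!\int_\R k(x,iy_r)\,d\eta_r(x).
\end{equation}
For $y\ge1$, the function $k(x,iy)$ has positive imaginary part and is $1$-Lipschitz in $y$. Solve the first equation by Picard iteration, starting from $y\equiv1$. The iterates are nonincreasing functions of $s$, hence regulated. By \eqref{eq:gron}, the $q$th correction is at most $(m_T-m_s)^q/q!$. So there is a solution with $1\le y\le e^{m_T}$, and it is unique by the same estimate. The second equation then defines a unique $\gamma$ with $\gamma_0=0$. By \eqref{eq:k},
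\begin{equation}\label{eq:gam}
|\gamma_t-\gamma_s|\le e^{m_T}(m_t-m_s),
\end{equation}
so $\gamma$ is regulated. Together with Step 1, this proves the first assertion and \eqref{a:bij}.

Statement \eqref{a:reg} follows from $a_t=\Re F_{\mu_{t,T}}(i)$ in one direction, and from the continuity of $\rhd$ in the other.

\smallskip\noindent
\emph{Step 3: convergence.} Write $\nu^n=\nu^{\eta^n}$ and $\nu=\nu^\eta$, and let $\gamma^n$ and $\gamma$ be given by Step 2. We have $F_{\mu_{t,T}}=F_{\nu_{t,T}}+a_t$, and likewise for $\mu^n$. Hence $\sup_td(\mu^n_{t,T},\mu_{t,T})\to0$ if and only if $a^n-a\to0$ uniformly and $\sup_td(\nu^n_{t,T},\nu_{t,T})\to0$. By Proposition~\ref{prop:marg} for the time reversals and by Lemma~\ref{lem:div}\,\eqref{d:c}, the last condition is equivalent to $\dd(\nu^n,\nu)\to0$. By Theorem~\ref{thm:homeo}, this means $(\gamma^n,\eta^n)\to(\gamma,\eta)$.

It remains to see that $\eta^n\to\eta$ forces $\gamma^n\to\gamma$. The masses $\eta^n_t(\R)$ converge uniformly to the regulated function $m_t$. So \eqref{eq:gam} shows that $(\gamma^n)$ is totally bounded in the uniform norm. For any cluster point $\gamma'$, the hemigroup with generator $(\gamma',\eta)$ is a limit of centered hemigroups, hence centered. Step 2 gives $\gamma'=\gamma$.

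Finally, suppose that $a$ is bounded. Then $a^n\to a$ uniformly and $\dd(\nu^n,\nu)\to0$ imply $\dd(\mu^n,\mu)\to0$, by uniform continuity of $\rhd$ on compact sets. The converse implication in \eqref{a:conv} is trivial.
\end{proof}

\subsection{Obstructions to a local correspondence}

Both examples rest on the fact that conjugation by a translation moves the poles of $K$: the measure $\delta_{-a}\rhd\beta\rhd\delta_a$ has transform $K_\beta(z-a)$. Soong and Hasebe \cite[Section~4]{SH26} used this with large $a$, as we do in the first example.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
\eqref{n:all} Choose $0=u_0<r_1<u_1<r_2<\cdots$ tending to $T$, and define $\beta_l$ by $K_{\beta_l}(z)=1/(z+2^l)$. Let $A_n$ have the entries $\beta_l$ at $r_l-$ for $l\le n$. By \eqref{eq:norm}, $\sum_l\|\beta_l\|<\infty$, so $A_n^\uplus$ converges. Hence $A_n^\rhd$ converges to some $\nu\in\Reg_\rhd$, which agrees with $A_n^\rhd$ on $[0,u_n]$.

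Let $a=2^l$ on $[u_{l-1},u_l)$ and $a_T=0$, and put $\mu=a\cdot\nu$. On $[0,u_n]$, $\mu$ agrees with a step hemigroup whose entries are point masses and $n$ copies of the measure with $K(z)=1/z$. That measure is $\frac12(\delta_{-1}+\delta_1)$. By locality and the hemigroup law, the characteristic function of $\Phi(\mu)_{0,T}$ is bounded in modulus by $|\cos\xi|^n$ for every $n$. This contradicts its continuity at $0$.

\eqref{n:tight} We may take $T=1$. Let $\lambda$ be the Cantor function. Let $a=1$ on the open gaps of the Cantor set of odd generation, and $a=0$ elsewhere. There are $N=2^{n-1}$ gaps of generation $n$. Let $A_n$ have, at the cut $r-$ for the midpoint $r$ of each of them, the entry with $K(z)=1/(Nz)$. The generators of the $A_n^\rhd$ converge to $(0,\lambda_t\delta_0)_t$, so $A_n^\rhd$ converges to some $\nu\in\Reg_\rhd$. As $a$ is bounded, $\mu^n=a\cdot A_n^\rhd$ and $\mu=a\cdot\nu$ are tight, and $\dd(\mu^n,\mu)\to0$.

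Let $e_{s,t}=\delta_{a_t-a_s}$. Surround each of the $N$ midpoints by a small closed interval inside its gap. On the closed intervals complementary to these, $\mu^n$ agrees with $e$. On each small interval, $e$ is trivial, and $\mu^n$ agrees with a step hemigroup with a single entry $\alpha_n$. Here
\[
K_{\alpha_n}(z)=\frac1{Nz}\quad(n\text{ even}),\qquad K_{\alpha_n}(z)=\frac1{N(z-1)}\quad(n\text{ odd}).
\]
By locality, $\Phi(\mu^n)_{0,1}=\Phi(e)_{0,1}*\alpha_n^{*N}$.

The boolean power $\alpha_n^{\uplus N}$ has the pair $(0,\delta_0)$ for even $n$, and $(-\frac12,\frac12\delta_1)$ for odd $n$. By Proposition~\ref{prop:Wang}, the characteristic function of $\alpha_n^{*N}$ tends to $e^{-\xi^2/2}$ along even $n$, and to $\exp(e^{i\xi}-1-i\xi)$ along odd $n$. These two functions do not agree on any neighborhood of $0$, and the characteristic function of $\Phi(e)_{0,1}$ is nonzero near $0$. Hence $\Phi(\mu^n)_{0,1}$ does not converge, and $\Phi$ is discontinuous at $\mu$.
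\end{proof}

\begin{thebibliography}{FHS20}

\bibitem[AW14]{AW14} M.~Anshelevich and J.~D.~Williams, Limit theorems for monotonic convolution and the Chernoff product formula, Int.\ Math.\ Res.\ Not.\ (2014), no.~11, 2990--3021.

\bibitem[Ber05]{Ber05} H.~Bercovici, Series of free random variables, J.\ Theoret.\ Probab.\ \textbf{18} (2005), 957--965.

\bibitem[BP99]{BP99} H.~Bercovici and V.~Pata, Stable laws and domains of attraction in free probability theory, Ann.\ of Math.\ \textbf{149} (1999), 1023--1060.

\bibitem[BV93]{BV93} H.~Bercovici and D.~Voiculescu, Free convolution of measures with unbounded support, Indiana Univ.\ Math.\ J.\ \textbf{42} (1993), 733--773.

\bibitem[CG08]{CG08} G.~P.~Chistyakov and F.~G\"otze, Limit theorems in free probability theory.~I, Ann.\ Probab.\ \textbf{36} (2008), 54--90.

\bibitem[CG11]{CG11} G.~P.~Chistyakov and F.~G\"otze, The arithmetic of distributions in free probability theory, Cent.\ Eur.\ J.\ Math.\ \textbf{9} (2011), 997--1050. arXiv:math/0508245.

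\bibitem[Doo53]{Doo53} J.~L.~Doob, \textit{Stochastic Processes}, Wiley, New York, 1953.

\bibitem[FHS20]{FHS20} U.~Franz, T.~Hasebe and S.~Schlei{\ss}inger, Monotone increment processes, classical Markov processes, and Loewner chains, Dissertationes Math.\ \textbf{552} (2020), 1--119.

\bibitem[HH22]{HH22} T.~Hasebe and I.~Hotta, Additive processes on the unit circle and Loewner chains, Int.\ Math.\ Res.\ Not.\ (2022), no.~22, 17797--17848.

\bibitem[HHM]{HHM} T.~Hasebe, I.~Hotta and T.~Murayama, Additive processes on the real line and Loewner chains, arXiv:2412.18742.

\bibitem[JS03]{JS03} J.~Jacod and A.~N.~Shiryaev, \textit{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, Berlin, 2003.

\bibitem[Jek20]{Jek20} D.~Jekel, Operator-valued chordal Loewner chains and non-commutative probability, J.\ Funct.\ Anal.\ \textbf{278} (2020), 108452.

\bibitem[Kay75]{Kay75} A.~J.~Kay, Nonlinear integral equations and product integrals, Pacific J.\ Math.\ \textbf{60} (1975), 203--222.

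\bibitem[Mac64]{Mac64} J.~S.~Mac Nerney, A nonlinear integral operation, Illinois J.\ Math.\ \textbf{8} (1964), 621--638.

\bibitem[SH26]{SH26} C.-X.~Soong and T.~Hasebe, Khintchine's limit theorem for monotone convolutions, arXiv:2611.11968.

\bibitem[Wan08]{Wan08} J.-C.~Wang, Limit laws for boolean convolutions, Pacific J.\ Math.\ \textbf{237} (2008), 349--371. arXiv:0707.3401.

\end{thebibliography}
\end{document}
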